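# The rotation number of Arnold maps with uniform noise: optimal regularity and the threshold for non-monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Arnold circle map with additive uniform noise and arbitrary nonlinearity ε. The rotation number is differentiable wherever it is defined, with no mixing hypothesis. It is $C^\infty$ wherever the stationary measure is unique. There its $n$-th derivative is at most $(1+\varepsilon)^{n^2/2+o(n^2)}$, and the constant $1/2$ is optimal. Monotonicity fails for every $\varepsilon>1$ and all small noise, and the derivative is negative at mixing parameters with ε arbitrarily close to 1. No proof is computer-assisted.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and
$$f(x)=x-\frac{\varepsilon}{2\pi}\sin2\pi x,\qquad F_t=f+t .$$
Fix a noise amplitude $\xi=2a>0$. The Arnold map with noise is the Markov chain $X_{n+1}=f(X_n)+\omega_n$, where the $\omega_n$ are independent and uniform on $J=[\tau-a,\tau+a]$. For fixed $(\varepsilon,\xi)$ we define two sets of parameters.

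* $D$ is the set of τ for which $X_n/n$ converges almost surely to a constant $\rho(\tau)$ independent of $X_0$. This is the domain of the *rotation number* ρ.
* $U$ is the set of τ for which the chain on $\mathbb T$ has a unique stationary probability measure $\mu_\tau$.

We have $U\subset D$ (Lemma 1), and $U$ contains all mixing parameters.

For $\varepsilon>1$, $f$ has a local maximum at $-c$ and a local minimum at $c$, where $\cos2\pi c=1/\varepsilon$ and $0<c<1/4$. Put
$$h=f(-c)=\frac{\sqrt{\varepsilon^2-1}-\arccos(1/\varepsilon)}{2\pi},$$
and let $d\in(c,1-c)$ be the point with $f(d)=h$.

### Previous results

For $\varepsilon<1$, Zmarrou and Homburg [2] proved that ρ is smooth. Their method uses smoothness of the stationary densities, which fails in general when there are critical points.

For $\varepsilon\ge1$, Marangio, Sedro, Galatolo, Di Garbo and Ghil [1], building on [3], proved that ρ is *once* differentiable at each *mixing* parameter. With computer assistance they verified mixing for $\varepsilon=1.4$, $\xi=0.1$, $\tau\in[0.7,0.8]$, and proved non-monotonicity for the single pair $(\varepsilon,\xi)=(1.4,0.01)$. Galatolo and Sedro [4] later obtained second-order response for smooth noise kernels such as the Gaussian, which excludes uniform noise. To my knowledge these are the best results to date.

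### New results

**Theorem A (regularity).** Let $\varepsilon\ge0$ and $\xi>0$.

1. $U$ is open and ρ is $C^\infty$ on $U$. More generally, on the open set of $(\tau,\varepsilon,\xi)$ with a unique stationary measure μ, both ρ and $\mu(g)$, for $g\in C^\infty(\mathbb T)$, are jointly $C^\infty$.
2. $D$ is open, and ρ is differentiable at every point of $D$. It is $C^\infty$ off a subset of $D\setminus U$ that is finite mod 1. At every $\tau_0\in D\setminus U$ we have $\rho(\tau)=\rho(\tau_0)+O(|\tau-\tau_0|^N)$ for all $N$.
3. If $\varepsilon\geq1$ and $\xi\ge2h$, then $U=\mathbb R$.

For example, if $\varepsilon=1.4$ and $\xi\ge0.066$, then ρ is $C^\infty$ on the whole line.

**Theorem B (optimal growth of derivatives).** For $\varepsilon>0$ and compact $K\subset U$,
$$\limsup_{n\to\infty}\ n^{-2}\log\max_K|\rho^{(n)}|\le\tfrac12\log(1+\varepsilon).$$
Conversely, for each $\eta>0$ there are $\varepsilon>1$ and ξ such that $0\in U$ and, for every compact neighbourhood $K\subset U$ of $0$, the corresponding lower limit is at least $(\frac12-\eta)\log(1+\varepsilon)$. In particular, ρ need not belong to any Gevrey class.

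For $\varepsilon\le1$ the maps $F_t$ are increasing, and the usual coupling shows that $D=\mathbb R$ and ρ is nondecreasing. This threshold is sharp.

**Theorem C (non-monotonicity).**

1. For every $\varepsilon>1$ and every $N$ there are $\tau_1<\tau_1'<\dots<\tau_N<\tau_N'$ with the following property. For all sufficiently small ξ, the chain started at $X_0=-c$ has an almost surely constant limit $r=\lim X_n/n$ at each of these parameters, and $r(\tau_i)>r(\tau_i')$ for all $i$. Moreover $\tau_i'\in U$.
2. There is an open set $E\subset(1,\infty)$ with $\inf E=1$ and $\sup E=\infty$ such that, for every $\varepsilon\in E$ and all sufficiently small ξ, there is an interval of τ on which the chain is exponentially mixing and $\rho'<0$.
3. One cannot take $E=(1,\infty)$. For ε near $3.2$ and small ξ, $\rho(\tau)$ is the integer nearest to τ for every $\tau\in D$.

In C(1) other stationary measures may coexist at $\tau_i$, which is why the starting point is specified. Part (3) shows that this is unavoidable.

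**Credit for methods.** Working with observables follows Hairer and Majda [5]. Differentiating on a scale of spaces is in the spirit of [6, 7]. We use Singer's argument [8] and the upper and lower monotone maps, as in Boyland [9]. Flatness at bifurcations of random diffeomorphisms appears in [2]. The estimate in §4.2 is akin to tail estimates for stationary densities [10].

## 2. Stationary measures

We identify functions and sets on $\mathbb T$ with 1-periodic ones on $\mathbb R$. Put
$$Pg(x)=\frac1{2a}\int_Jg(f(x)+t)\,dt,\qquad \varphi=F_\tau-\mathrm{id},\qquad\rho(\mu)=\mu(\varphi).$$
The operator $P$ maps bounded functions to Lipschitz functions. It maps $C^k$ boundedly into $C^{k+1}$, so it is compact on each $C^k(\mathbb T)$.

A set $S$ is *invariant* if $f(S)+J\subset S$. Every nonempty closed invariant set carries a stationary measure. Let $Q_\xi$ be the discrete set $\{l/m:\ l\in\mathbb Z,\ 1\le m<1/\xi\}$. Part (a) below is classical; compare [2].

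**Lemma 1.**

(a) There are finitely many ergodic stationary measures, and their supports are disjoint. If one has full support, it is the only one and the chain is exponentially mixing in total variation. Otherwise each ergodic μ is *locked*: its support is a cycle of $m<1/\xi$ disjoint closed arcs, with lifts satisfying $f(I_j)+J\subset I_{j+1}$ and $I_m=I_0+l$. In that case $\rho(\mu)=l/m\in Q_\xi$.

(b) If $g\in C^\infty$ has integral zero for every stationary measure, then $g=w-Pw$ with $w\in C^\infty$.

(c) $\tau\in D$ if and only if all stationary measures have the same $\rho(\mu)$, which then equals $\rho(\tau)$. The set $D$ is open and ρ is continuous on it.

*Proof.* (a) For distinct ergodic $\mu,\nu$, take $B$ with $\mu(B)=1$ and $\nu(B)=0$. The continuous function $P1_B$ equals 1 on $\operatorname{supp}\mu$ and 0 on $\operatorname{supp}\nu$, so the supports are disjoint.

The support $S$ of μ equals $f(S)+J$, so it is a union of arcs of length ξ. This gives finiteness. If $S\neq\mathbb T$, its components are permuted, and by ergodicity the permutation is cyclic.

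Suppose $S=\mathbb T$ and $Pg=\lambda g$ with $|\lambda|=1$. The set where $|g|$ is maximal is closed and invariant, hence equals $\mathbb T$. Then $g$ is constant on each arc $f(x)+J$, hence constant. So the compact contraction $P$ has a spectral gap on $C^0$, which gives mixing.

(b) By the Fredholm alternative, the range of $I-P$ on $C^0$ is the annihilator of the invariant signed measures. These are spanned by stationary probabilities. Smoothness of $w$ follows from $w=g+Pw$.

(c) If $\tau\in D$, bounded convergence gives $\rho(\mu)=\rho(\tau)$ for all μ. Conversely, suppose all $\rho(\mu)$ equal $r$, and write $\varphi-r=u-Pu$. Then $X_n+u(X_n)-nr$ is a martingale with bounded increments, so $X_n/n\to r$ almost surely.

As $\tau\to\tau_0\in D$, weak limits of stationary measures are stationary, so all values $\rho(\mu)$ tend to $\rho(\tau_0)$. If $\tau\notin D$, two of these values are distinct elements of $Q_\xi$. This is impossible near $\tau_0$. ∎

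For $\varepsilon\ge1$, $f$ has negative Schwarzian derivative off its critical points. Indeed, with $s=\varepsilon\cos2\pi x$,
$$2f'f'''-3(f'')^2=4\pi^2(s^2+2s-3\varepsilon^2)<0 .$$
Consequently $(\Psi')^{-1/2}$ is strictly convex for an iterate Ψ of $F_t$ on any interval where $\Psi'>0$. The corresponding function for an inverse branch is concave.

**Lemma 2.** Let $\varepsilon\ge1$, let $F=F_\tau$, and let μ be ergodic with support $S$. One of the following holds.

(i) $S$ contains a critical point.

(ii) There are a periodic point $z\in S$ of $F$ (mod 1), with multiplier of modulus at most 1, and a critical point $e$, such that all $F^k$ are injective on the interval $W$ with endpoints $z,e$, and $|F^k(W)|\to0$.

Thus $S$ contains the ω-limit set of a critical point under $F$. If μ is locked, this critical point has rotation number $\rho(\mu)$ under $F$.

*Proof.* If (i) fails, μ is locked, and $\Psi=F^{2m}-2l$ maps $I_0$ into its interior with $\Psi'>0$. By analyticity, $\Psi-\mathrm{id}$ has an isolated zero $z\in I_0$ where its sign changes from $+$ to $-$. Hence $\Psi'(z)\le1$.

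Take the maximal open interval around $z$ containing no critical point of Ψ and no other fixed point. It is bounded, since $z\pm1$ are fixed. If both endpoints were fixed, $\Psi'$ would equal 1 somewhere on each side of $z$, and strict convexity would give $\Psi'(z)>1$.

So one endpoint $b$ is critical for Ψ and not fixed. The interval between $z$ and $b$ is mapped injectively into itself by Ψ, and its iterates shrink to $z$. Some $e=F^j(b)$ is critical for $f$. Replace $z$ by $F^j(z)$. ∎

## 3. Proof of Theorem A

### 3.1 Smoothness

Let $s=(\tau,\varepsilon,a)$ and $\langle g\rangle=\int_{\mathbb T}g\,dx$. Define
$$A_sg=g-P_sg+\langle g\rangle .$$

**$P_s$ is norm-continuous in $s$ on each $C^k$.** It is a convolution followed by composition with $F_\tau$. The convolution is compact on $C^k$ and norm-continuous in $a$. The composition is locally bounded and strongly continuous in $s$. Strong convergence is uniform on compact sets, which proves the claim.

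**$A_s$ is invertible exactly when the stationary measure is unique.** Every stationary μ satisfies $\mu(A_sg)=\langle g\rangle$. So invertibility on $C^0$ gives uniqueness, together with
$$\mu(g)=\langle A_s^{-1}g\rangle. \tag{1}$$
Conversely, assume uniqueness and $A_sg=0$. Then $\langle g\rangle=0$ and $P_sg=g$. The sets where $g$ is maximal and minimal are closed and invariant, so both carry μ. Hence $g$ is constant, and so zero. By the Fredholm alternative, $A_s$ is invertible on every $C^k$.

The uniqueness set is therefore open, and on it $A_s^{-1}$ is norm-continuous on every $C^k$.

**Differentiation.** Say that a family $g_s$ has *class $r$* if $s\mapsto g_s\in C^k$ is $C^r$ for every $k$. We show by induction that $v_s=A_s^{-1}g_s$ then has class $r$. The case $r=0$ is done. For $r\ge1$, use
$$v_{s'}-v_s=A_{s'}^{-1}\big[g_{s'}-g_s+(P_{s'}-P_s)v_s\big].$$
For a fixed smooth $v$, the family $P_sv(x)=\frac12\int_{-1}^1v(F_\tau(x)+a\omega)\,d\omega$ is smooth in $(s,x)$. Hence each first-order parameter derivative exists in every $C^k$, and
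$$\partial v_s=A_s^{-1}\Big[\partial g_s+\frac12\int_{-1}^1v_s'(F_\tau+a\omega)\,\partial(F_\tau+a\omega)\,d\omega\Big].$$
By induction $v_s$ has class $r-1$, and so does the bracket. By induction again, so does $\partial v_s$. Thus $v_s$ has class $r$.

Together with (1), this proves A(1). Explicitly, $u=A_s^{-1}\varphi$ satisfies
$$u-Pu+\rho=\varphi,\qquad \rho=\langle u\rangle. \tag{2}$$
Differentiating (2) and integrating against μ gives $\rho'=1+\mu(\partial_xu)$ and
$$\rho^{(n)}=\sum_{i=1}^n\binom ni\,\mu\big(\partial_x^i\partial_\tau^{\,n-i}u\big)\qquad(n\ge2).$$

### 3.2 Flatness at locked parameters

**Lemma 3.** If $\tau_0\in D$ and its ergodic measures are locked, then $\rho(\tau_0+\delta)=\rho(\tau_0)+O(|\delta|^N)$ for all $N$.

*Proof.* Write $P_\delta$ for the operator at $\tau_0+\delta$, and $\mu_\delta$ for any stationary measure there. Put $r=\rho(\tau_0)$. Let $S$ be the union of the ergodic supports at $\tau_0$, and let $\mathcal I$ be the space of smooth functions vanishing on $S$. Since $S$ is an invariant finite union of nondegenerate arcs, $\mathcal I$ is preserved by $P_0$ and by $\partial_x$.

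By Lemma 1(b), each $g\in\mathcal I$ has the form $w-P_0w$. The Cesàro averages of $P_0^nw$ converge uniformly to a function fixed by $P_0$. This function is smooth and equals $w$ on $S$. Subtracting it, we may assume $w\in\mathcal I$. Stationarity and Taylor's formula give
$$\mu_\delta(g)=\mu_\delta(P_\delta w-P_0w)=\sum_{j=1}^N\frac{\delta^j}{j!}\,\mu_\delta(P_0w^{(j)})+O(|\delta|^{N+1}). \tag{3}$$
All $P_0w^{(j)}$ lie in $\mathcal I$. By induction on $N$, $\mu_\delta(g)=O(|\delta|^N)$ for all $g\in\mathcal I$ and all $N$.

Now write $\varphi-r=u-P_0u$ at $\tau_0$, and put $H=\mathrm{id}+u$. Then $P_0H=H+r$ on $\mathbb R$. On a lifted arc $I_0$ of an ergodic support we have $H(x)=\mathbb E_xH(X_m-l)$, since $l=mr$. So the set where $H|_{I_0}$ is maximal is preserved by the $m$-step chain shifted by $-l$. With its forward images it forms a closed invariant subset of that ergodic support. This subset carries a stationary measure, so it is the whole support. Hence $H$ is constant on $I_0$, and $H'\in\mathcal I$.

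Finally,
$$\rho(\mu_\delta)-r=\mu_\delta(P_\delta H-H)-r=\mu_\delta(P_\delta H-P_0H).$$
Expanding as in (3) proves the lemma. ∎

Lemma 3 applies at every point of $D\setminus U$, so ρ is differentiable on all of $D$.

Let $\mathcal L$ be the set of τ admitting a nonempty invariant set, different from $\mathbb T$, that is a union of fewer than $1/\xi$ closed arcs. By Lemma 1, its complement lies in $U$. On $D\cap\operatorname{int}\mathcal L$, ρ is continuous with values in $Q_\xi$, hence locally constant. So ρ is $C^\infty$ on $D\setminus\partial\mathcal L$.

The set $\mathcal L$ is 1-periodic, and $\mathcal L\cap[0,1]$ is first-order definable in the real field with restricted analytic functions. Every such subset of $\mathbb R$ is a finite union of points and intervals [11]. So $\partial\mathcal L$ is finite mod 1, which proves A(2).

### 3.3 Uniqueness for $\xi\ge2h$

For $\varepsilon=1$ there is one critical point, and Lemma 2 gives uniqueness. Let $\varepsilon>1$ and $a\ge h$, and suppose there are two ergodic measures.

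Since $f([-d,d])=[-h,h]$, every support meeting $[-d,d]$ contains the point τ. So one of the two supports avoids $[-d,d]+\mathbb Z$, and case (ii) of Lemma 2 applies to it. The interval $W$ then contains $[c,d]$ or $[-d,-c]$ mod 1, so $F_\tau(W)$ contains both critical values. Both critical orbits therefore converge to this support. This contradicts Lemma 2 for the other measure. ∎

## 4. Proof of Theorem B

### 4.1 The upper bound

Put $\Lambda=1+\varepsilon$, $\tau=\varepsilon\sigma$, and
$$\Theta(\sigma,x)=(\sigma,f(x)+\varepsilon\sigma),\qquad \bar u(\sigma,y)=\frac1{2a}\int_{-a}^au(\sigma,y+\omega)\,d\omega .$$
Equation (2) reads $u-\bar u\circ\Theta+\langle u\rangle=\varphi$. Let $M_n$ be the maximum modulus of all partial derivatives of $u$ of order $n$ in $(\sigma,x)$, for $\tau\in K$. We use three facts.

* Each partial derivative of Θ of order $i\ge1$ has $\ell^1$-norm at most $\Lambda(2\pi)^{i-1}$.
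* Each partial derivative of $\bar u$ of order $k$ that involves $\partial_y$ is bounded by $M_{k-1}/a$.
* An $n$-element set has at most $n^{2(n-k)}$ partitions into $k$ blocks. To see this, list each non-minimal element together with the minimum of its block.

Apply Faà di Bruno's formula to a derivative $\partial^\alpha(\bar u\circ\Theta)$ of order $n$. A pure σ-derivative of $\bar u$ occurs only when $\partial^\alpha=\partial_\sigma^n$, and it then contributes exactly $P\partial_\sigma^nu$. The remaining terms sum to a function $R_\alpha$ with
$$|R_\alpha|\le a^{-1}\Lambda^n\sum_{k=1}^n(2\pi n^2)^{n-k}M_{k-1}.$$
If $\partial^\alpha$ involves $\partial_x$, then $\partial^\alpha u=\partial^\alpha\varphi+R_\alpha$. Otherwise $A_s\partial^\alpha u=\partial^\alpha\varphi+R_\alpha$. Since $A_s^{-1}$ is bounded on $C^0$ uniformly over $K$,
$$M_n\le C(2\pi)^n+C\Lambda^n\sum_{k=1}^n(2\pi n^2)^{n-k}M_{k-1}.$$

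Fix $L>\Lambda$. Suppose $M_k\le BL^{k(k+1)/2}$ for all $k<n$, with $B\ge1$. For $1\le k\le n$ we have $\frac{n(n+1)}2-\frac{k(k-1)}2\ge n+\frac{(n-k)n}2$. Therefore
$$\frac{M_n}{BL^{n(n+1)/2}}\le \frac{C(2\pi)^n}{L^{n(n+1)/2}}+C\Big(\frac\Lambda L\Big)^n\sum_{i=0}^{n-1}\big(2\pi n^2L^{-n/2}\big)^i .$$
The right side is at most 1 for $n\ge n_0$, with $n_0$ independent of $B$. Choose $B$ to cover $k<n_0$. Then $M_n\le BL^{n(n+1)/2}$ for all $n$. Since $|\rho^{(n)}|\le\varepsilon^{-n}M_n$, letting $L\downarrow\Lambda$ gives the upper bound.

### 4.2 Optimality

**Choice of parameters.** The function $h(\varepsilon)$ increases to infinity. Let $\varepsilon_*>2$ solve $h=\frac12$. As $\varepsilon\uparrow\varepsilon_*$, we have $d\to\frac12$ from below and $\lambda:=f'(d)\to1+\varepsilon_*$.

Let $x_0=0$, and let $x_{k+1}\in[c,\frac12)$ be the preimage of $x_k$ under $f$. These points depend continuously on ε and increase to $\frac12$. The function $h-x_k$ is positive at $\varepsilon_*$, and for large $k$ it is negative at any given smaller ε. So there are $\varepsilon<\varepsilon_*$, arbitrarily close to $\varepsilon_*$, for which $-c$ lands on the repelling fixed point 0 of $f$. By oddness, so does $c$.

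Fix such an ε, with $\varepsilon>2$ and $d>\frac14$, and put
$$a=d-h=\frac\varepsilon{2\pi}\sin2\pi d>0 .$$

**At $\tau=0$ there is a unique stationary measure, with support $[-d,d]$.** This arc is invariant. Case (ii) of Lemma 2 is impossible, so any ergodic support $S$ contains $c$ or $-c$. By symmetry we may assume $c\in S$, and then $-d=f(c)-a\in S$.

Let $b\le d$ be maximal with $[-d,b]\subset S$. The interval $f([-d,b])+J\subset S\cap[-d,d]$ contains $-d$, so $f+a\le b$ on $[-d,b]$. As $f(x)+a>x$ on $[-d,0]$, we get $b>0$. Hence $b\ge f(-c)+a=d$. Thus every ergodic support contains $[-d,d]$, which proves the claim.

So $0\in U$ and $\rho(0)=0$. By Lemma 3, all derivatives of ρ vanish at 0.

**A lower bound for $\rho(\delta)$.** Let $\tau=\delta>0$ be small. Each half-line $[k-d,\infty)$, $k\in\mathbb Z$, is invariant, so $\lfloor X_n+d\rfloor$ is nondecreasing. For the stationary chain with $X_0\in[-d,1-d)$,
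$$N\rho(\delta)=\mathbb E\lfloor X_N+d\rfloor\ge\mathbb P(X_N\ge1-d). \tag{4}$$
Fix $\lambda_1\in(1,\lambda)$ and $y_*>0$ with $d+y_*\le\frac12$ and $(\lambda-\lambda_1)y_*\le a$. Put $y_k=\frac\delta4\lambda_1^{k-1}$. We construct an escape event in four stages, with constants independent of δ.

1. Require $|X_0+c|\le\delta$. Some $x\in[-d,d]$ has $|f(x)+c|<a$. A fixed small neighbourhood of $x$ has $\mu_\delta$-measure bounded below, because $\mu_\delta\to\mu_0$ weakly. So the density of $\mu_\delta$ is bounded below near $-c$, and this stage has probability at least $\mathrm{const}\cdot\delta$.
2. Require $\omega_0\ge a+\delta/2$, which has probability $\delta/(4a)$. Since $f(X_0)\ge h-\pi\varepsilon\delta^2$, this gives $X_1\ge d+y_1$.
3. While $y_k<y_*$, require $\omega_k\ge a-(\lambda-\lambda_1)y_k$, which has probability at least $\mathrm{const}\cdot y_k$. If $X_k\ge d+y_k$, then $f(X_k)\ge f(d+y_k)\ge h+\lambda y_k$, by convexity of $f$ on $[0,\frac12]$. Hence $X_{k+1}\ge d+y_{k+1}$.
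4. On $[d+y_*,1-d]$ the function $f(x)+a-x$ has a positive minimum. So a bounded number of further steps reaches $[1-d,\infty)$ with probability bounded below.

The total number of steps is $N=|\log\delta|/\log\lambda_1+O(1)$. Multiplying the probabilities, (4) gives
$$\log\rho(\delta)\ge-\frac{(\log\delta)^2}{2\log\lambda_1}-O(|\log\delta|).$$
By Taylor's formula at 0, $\rho(\delta)\le\delta^n\max_{[0,\delta]}|\rho^{(n)}|$. Taking $\delta=\lambda_1^{-n}$ gives
$$\log\max_K|\rho^{(n)}|\ge\tfrac12n^2\log\lambda_1-O(n).$$
Since $\log\lambda_1/\log(1+\varepsilon)$ can be made arbitrarily close to 1, Theorem B follows. ∎

## 5. Proof of Theorem C

We work on an interval of τ where $p/q$ is the largest possible rotation number. At its left end a stable cycle attains this value. At its right end no stationary measure does.

### 5.1 Upper and lower maps

Put $f^+(x)=\max_{x'\le x}f(x')$ and $f^-(x)=\min_{x'\ge x}f(x')$. For $\varepsilon>1$, $f^+$ is constant on the *plateaus* $[-c,d]+k$, $k\in\mathbb Z$, and equals $f$ elsewhere. The same holds for $f^-$ with plateaus $[-d,c]+k$. Let $r^\pm(t)=r^\pm(t,\varepsilon)$ be the rotation number of $f^\pm+t$, and write $G_t=f^++t$.

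We use standard facts about nondecreasing degree-one maps [9, 12]. The functions $r^\pm$ are continuous in $(t,\varepsilon)$ and nondecreasing in $t$. For fixed ε, each takes every irrational value exactly once. The next lemma is essentially known [9].

**Lemma 4.** Let $\varepsilon>1$.

(a) If $r^-(t)$ is irrational, then $F_t^n(c)/n\to r^-(t)$.

(b) If $r^+(t)$ is irrational, then $r^-(t)<r^+(t)$.

(c) $r^+-r^-\ge2h-2$.

*Proof.* (a) The orbit of $c$ under $f^-+t$ cannot return to a plateau, as that would produce a periodic point. So it is an $F_t$-orbit.

(b) If $h\ge\frac12$, let $g=\mathrm{id}$. Otherwise let $g=(\frac12+x)f^++(\frac12-x)f^-$ on $[-\frac12,\frac12]$, extended with degree one. In both cases $f^-\le g\le f^+$, $g(0)<f^+(0)$, and $g$ is piecewise analytic with positive one-sided derivatives.

Suppose $r^-(t)=r^+(t)=\beta$ is irrational. By Denjoy's theorem for piecewise smooth homeomorphisms [13, Ch. VI], $g+t$ is conjugate to the rotation $R_\beta$. In the conjugating coordinate, $G_t\ge R_\beta$, and a $G_t$-invariant measure has mean displacement β. Hence $G_t=R_\beta$ on its support. That support is then $R_\beta$-invariant, so it is the whole circle. This contradicts $g(0)<f^+(0)$.

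(c) We have $f^+(x)\ge x+h-1$ and $f^-(x)\le x-h+1$. ∎

Fix an irrational β, and define the continuous function γ by $r^+(\gamma(\varepsilon),\varepsilon)=\beta$.

For $p/q$ in lowest terms with $q\ge2$, put
$$y(t)=G_t^q(-c)-p .$$
This is an increasing homeomorphism of $\mathbb R$. Define $t_1<t_2<t_3$ by
$$y(t_1)=-c,\qquad y(t_2)=c,\qquad y(t_3)=d .$$
These numbers depend continuously on ε.

For $t\in[t_1,t_3]$ we have $G_t(y(t))=G_t(-c)$. So $y(t)$ lies on a $G_t$-cycle of rotation number $p/q$, and $r^+(t)=p/q$. A map is injective on a cycle, so this cycle meets the plateaus only in $y(t)+\mathbb Z$. In particular,
$$y(t)=F_t^q(-c)-p\qquad(t_1\le t\le t_3).$$

As $p/q\to\beta$, each $t_i(\varepsilon)$ tends to $\gamma(\varepsilon)$ locally uniformly. By Lemma 4(b), on any compact range of $\varepsilon>1$, all $p/q$ close enough to β satisfy
$$r^-(t_3)<p/q. \tag{5}$$

### 5.2 When the maximal rotation number is attained

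**Lemma 5.** Assume (5), $\tau\in[t_1,t_2]$ and $a\le t_3-t_2$. Then every stationary μ has $\rho(\mu)\le p/q$. If equality holds for some μ, then $\tau<t_2$, and every point of $[-c,y(\tau)]$ has rotation number $p/q$ under $F_\tau$.

*Proof.* Write $F=F_\tau$ and $y=y(\tau)$. List the lifted $G_{t_3}$-cycle of $d$ in increasing order as $Z=\{z_i\}_{i\in\mathbb Z}$, with $z_0=d$. Then
$$z_{i+q}=z_i+1,\qquad G_{t_3}(z_i)=z_{i+p},\qquad z_{-1}<-c.$$
Define $\iota(x)=i$ on the *cell* $(z_{i-1},z_i]$. For $t\le t_3$ and $x\le z_i$,
$$F_t(x)\le z_{i+p}-(t_3-t). \tag{6}$$
So $\iota(F_tx)\le\iota(x)+p$. Since $\iota(x)-qx$ is bounded and periodic,
$$q\rho(\mu)=\mathbb E_\mu[\iota(X_1)-\iota(X_0)]\le p .$$

Call $x$ *faithful* if $\iota(F^kx)=\iota(x)+kp$ for all $k\ge0$. Faithful points have rotation number $p/q$. Assume now that $\rho(\mu)=p/q$. We may take μ ergodic, with support $S$.

*Step 1: every point of $S$ is faithful.* Suppose $x\in S$ has $x>z_{i-1}$ and $F(x)\le z_{i+p-1}$. The same inequalities hold for $x'$ near $x$ and $F_t(x')$ with $t\le\tau-a/2$. This is an event of positive probability, so $\rho(\mu)<p/q$, a contradiction. Since $F(S)\subset S$, the claim follows.

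*Step 2: $c$ is not faithful.* Suppose it is. For each $x$, we have $f^-(x)+\tau=F(x')$ for some $x'\ge x$ in $\{x\}\cup(c+\mathbb Z)$. By induction, $(f^-+\tau)^k(c)$ is faithful and has $\iota\ge kp$. Thus $r^-(\tau)\ge p/q$, contrary to (5).

*Step 3: $-c$ is faithful.* In case (i) of Lemma 2 this follows from Steps 1 and 2. In case (ii), translate so that $e=\pm c$; then $\iota(e)=0$.

The periodic point $z$ is faithful, and by (6) its orbit avoids $Z$. Hence $\iota(F^ke)=\iota(F^kz)=\iota(z)+kp$ for large $k$, which forces $\iota(z)\le0$. If $\iota(z)=0$, then $e$ is faithful, and $e=-c$ by Step 2.

Suppose $\iota(z)<0$. No iterate of $W$ has a turning point in its interior, so $W=[z,-c]$. The interval $F^q(W)-p$ has endpoints $F^q(z)-p\le z_{-1}<-c$ and $y\ge-c$. Its interior cannot contain $-c$, so $y=-c$. Then $F^q(-c)=-c+p$, and $-c$ is faithful.

*Step 4: all points of $[-c,y]$ are faithful.* Let $O$ be the forward orbit of $-c+\mathbb Z$. Let $K_i$ be the convex hull of the points of $O$ in cell $i$. The points of $O$ in cell 0 are the points $F^{kq}(-c)-kp$, and
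$$F^{kq}(-c)-kp\le G_\tau^{kq}(-c)-kp\le y\le c.$$
So no $K_i$ has a local minimum of $F$ in its interior, while all local maxima of $F$ belong to $O$. On an interval between two points of $O$ in one cell, $F$ therefore attains its extrema at points of $O$. It follows that $F(K_i)\subset K_{i+p}$. Hence all points of $K_0\supset[-c,y]$ are faithful.

By Step 2, $y<c$, that is, $\tau<t_2$. ∎

### 5.3 Proof of C(1)

Take $p/q$ satisfying (5). At $\tau=t_1$, the point $-c$ lies on a superattracting cycle of rotation number $p/q$. For small ξ, a cycle of small intervals around it is invariant. The chain started at $-c$ therefore has $X_n/n\to p/q$, and there is a stationary measure with $\rho(\mu)=p/q$.

At $\tau=t_2$ we have $F_\tau^q(-c)=c+p$, so the two critical points have the same ω-limit set. By Lemma 2, $t_2\in U$. By Lemma 5, $\rho(t_2)<p/q$ for small ξ.

Now take $N$ distinct fractions satisfying (5). Their intervals $[t_1,t_2]$ are disjoint, because $r^+=p/q$ on each. ∎

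### 5.4 Proof of C(2)

We must prevent $c$ from producing a different rotation number at the moment when the value $p/q$ is lost. This requires $y(t)$ to move fast.

**Lemma 6.** On any compact range of $\varepsilon>1$ there is $\kappa>0$, independent of $p/q$, such that $y'(t)\ge\kappa q^{1/3}$ on $[t_1,t_2]$.

*Proof.* Write $F=F_t$, $G=G_t$, $y=y(t)\in[-c,c]$ and $v=F(-c)$. Let $w$ be the largest point below $y$ of the lifted $G$-cycle of $y$. Then $d-1<w<-c$. Put $\ell=-c-w$ and $V=(w,d)$. We have $d+c<|V|<1$, and $y$ is the only point of the cycle in $V$.

The map $F$ is a diffeomorphism from $(d-1,-c)+\mathbb Z$ onto $\mathbb R\setminus(v+\mathbb Z)$. Let $g$ be its inverse. For $0\le i\le q-2$, the points of $G^i(v)+\mathbb Z$ are cycle points different from $y$, so they avoid $V$. Hence, for $0\le j<q$, $g^j$ is a diffeomorphism of $V$ onto an interval of length less than 1.

The functions $\psi_j=((g^j)')^{-1/2}$ are positive and concave on $V$. Since $g^j(y)=F^{q-j}(-c)-p$, the chain rule gives
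$$y'(t)=\sum_{j=0}^{q-1}\psi_j(y)^2 .$$
Concavity and $|V|<1$ give
$$\psi_j(y)\ge(d-c)\,\psi_j(x)\ \ \text{for } w<x\le y,\qquad \psi_j(y)\ge\ell\,\psi_j(x)\ \ \text{for } y\le x<d. \tag{7}$$

By the mean value theorem, $\psi_j^2\ge|V|>d+c$ somewhere in $V$. So (7) gives
$$y'\ge q\,(d+c)(d-c)^2\ell^2 .$$

Also, $g^{q-1}$ maps $(w,y)$, of length at least $\ell$, into $(G(w)-p,\,v-p)$. The latter interval has length $f(-c)-f(w)\le\pi\varepsilon\ell^2$. Thus $\psi_{q-1}^2\ge1/(\pi\varepsilon\ell)$ somewhere in $(w,y)$, and (7) gives
$$y'\ge\frac{(d-c)^2}{\pi\varepsilon\ell}.$$
Multiplying the first bound by the square of the second eliminates $\ell$ and proves the lemma. ∎

**Choice of ε.** The continuous function $r^-(\gamma(\varepsilon),\varepsilon)$ equals β at $\varepsilon=1$. By Lemma 4, it is less than β for $\varepsilon>1$ and tends to $-\infty$. So we can choose $1<\varepsilon_1<\varepsilon_2$ at which it takes distinct irrational values, with both as close to 1 as we like, or both as large as we like. It suffices to find a nonempty open subset of $(\varepsilon_1,\varepsilon_2)$ with the property in C(2).

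Put $\Delta(t,\varepsilon)=F_t^n(c)+c$. By Lemma 4(a), we can fix $n$ such that
$$|\Delta(\gamma(\varepsilon_1),\varepsilon_1)-\Delta(\gamma(\varepsilon_2),\varepsilon_2)|>1. \tag{8}$$
Let $C$ bound $|\partial_t\Delta|$ for $\varepsilon\in[\varepsilon_1,\varepsilon_2]$. Since $-c$ is a nondegenerate maximum, there is $\theta\in(0,1)$ such that, in this range and for all $y\in[-c,c]$,
$$|x+c|\le\theta(y+c)\quad\Longrightarrow\quad f(x)\in f([-c,y]). \tag{9}$$

Choose $p/q$ so close to β that the following hold:

* (5) is valid on $[\varepsilon_1,\varepsilon_2]$;
* (8) is valid with $t_1$ in place of γ;
* $\theta\kappa q^{1/3}\ge2C$.

By the intermediate value theorem, there are $\varepsilon_0\in(\varepsilon_1,\varepsilon_2)$ and $k\in\mathbb Z$ with $\Delta(t_1(\varepsilon_0),\varepsilon_0)=k$. At this parameter $c$ lands on the superattracting cycle of $-c$. Hence $c$ has rotation number $p/q$ for all $(t,\varepsilon)$ in a neighbourhood $\mathcal N$ of $(t_1(\varepsilon_0),\varepsilon_0)$.

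By Lemma 6, for $t\in[t_1,t_2]$,
$$|\Delta(t,\varepsilon)-k|\le|\Delta(t_1(\varepsilon),\varepsilon)-k|+\tfrac\theta2\,(y(t)+c).$$
The first term on the right tends to 0 as $\varepsilon\to\varepsilon_0$. For ε near $\varepsilon_0$ and $(t,\varepsilon)\notin\mathcal N$, the quantity $y(t)+c$ is bounded below. By (9), there is an open interval $E_0\ni\varepsilon_0$ such that for all $\varepsilon\in E_0$ and $t\in[t_1,t_2]$,
$$(t,\varepsilon)\in\mathcal N\qquad\text{or}\qquad F_t^{n+1}(c)-k\in F_t([-c,y(t)]). \tag{10}$$

**A negative derivative.** Fix $\varepsilon\in E_0$ and a small ξ. Consider the set of $\tau\in[t_1,t_2]$ admitting a stationary measure with $\rho(\mu)=p/q$. It is closed by weak compactness, and it contains $t_1$ by §5.3. Let $\tau_*$ be its maximum.

By Lemma 5, $\tau_*<t_2$. By Lemma 5 and (10), both critical points have rotation number $p/q$ under $F_{\tau_*}$. So by Lemma 2, every locked measure at $\tau_*$ has $\rho(\mu)=p/q$. If there is no locked measure, the stationary measure is unique. In either case $\tau_*\in D$ and $\rho(\tau_*)=p/q$.

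By Lemma 1(c), ρ is defined and continuous near $\tau_*$. By Lemma 5 and maximality, $\rho<p/q$ just to the right of $\tau_*$. Since $Q_\xi$ is discrete, $\rho\notin Q_\xi$ on some interval $(\tau_*,\tau_*+\delta)$. On this interval there is no locked measure, so the chain is exponentially mixing and ρ is $C^\infty$. By the mean value theorem $\rho'<0$ at some point of it, and hence on a subinterval. ∎

### 5.5 Proof of C(3)

Let $\varepsilon=3.2$. In the variables $\vartheta=2\pi x$ and $T=2\pi t$, the map is
$$\Phi_T(\vartheta)=\vartheta-3.2\sin\vartheta+T.$$
Its critical points are $\pm1.25\ldots$, and $2\pi h<1.79$. Put $b=2.8,\ 2.5,\ 1.7$ for $T$ in $[0,1],\ [1,1.9],\ [1.9,\pi]$ respectively. We claim that $\Phi_T$ maps $[T-1.8,\,b]$ into its interior.

For the lower bound, $\Phi_T\ge T-2\pi h>T-1.8$ on $[-1.8,2.8]$. For the upper bound, we check the endpoints and the local maximum.

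* $\Phi_T(b)<b$, because $3.2\sin b$ exceeds $1.07,\ 1.91,\ 3.17$ in the three cases.
* If $T\le1$, then $\Phi_T\le T+2\pi h<2.8$ on $[-1.8,0]$.
* If $T\ge1$, the local maximum lies outside the interval. The function $T\mapsto\Phi_T(T-1.8)=2T-1.8-3.2\sin(T-1.8)$ first decreases and then increases on $[1,\pi]$. Its values at $1,\ 1.9,\ \pi$ are below $2.496,\ 1.69,\ 1.37$. So it stays below $b$.

This proves the claim. By compactness, the inclusions persist for ε near $3.2$ and small noise, uniformly in $T\in[0,\pi]$.

Using oddness, every τ with $|\tau|\le\frac12$ then has a stationary measure with $\rho(\mu)=0$. Translating by integers, for every τ each nearest integer is the rotation number of a stationary measure. Lemma 1(c) completes the proof. ∎
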